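# Charge-independent bounds on LFV Flavon decays at hadron colliders, and a $CP$-odd Flavon that evades them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collider projections for lepton flavor violating (LFV) Flavon decays usually rest on a chosen texture or on freely chosen couplings. For the Froggatt-Nielsen model with one doublet and one complex singlet, we derive bounds valid for every charge assignment. If the nonzero Yukawa coefficients have moduli between $1/3$ and $3$, the LFV width of the unmixed $CP$-even Flavon is at most $0.143$ times its $\tau\tau$ width, for any value of the expansion parameter. An explicit texture reaches $0.10$. With Higgs-Flavon mixing, the bound becomes an inequality among the $\tau\mu$, $\tau\tau$ and $ZZ$ rates. Existing data then limit the $\tau\mu$ rate to 37 fb at 200 GeV, below the direct limit, and to 0.28 fb at 1 TeV. The $CP$-odd Flavon $A_F$ can escape only if the Yukawa exponents have both signs. We give such a model, in which $\tau\mu$ makes up 97% of the leptonic width of $A_F$. Extrapolating the CMS sensitivity, we estimate that a currently allowed $A_F$ of 200 GeV could be discovered with about 0.5 ab$^{-1}$. In contrast, gluon fusion at a 100 TeV collider yields less than one LFV event from a 10 TeV Flavon in 20 ab$^{-1}$, for a singlet VEV above 1.5 TeV and an expansion parameter up to 0.22.

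## I. Introduction

With the Higgs boson established [1], the pattern of its Yukawa couplings has become an experimental question. In the Froggatt-Nielsen (FN) mechanism [2] these couplings are powers of the vacuum expectation value (VEV) of a scalar field. The excitations of that field, the Flavons, change flavor at tree level, and their collider signals have been studied at length [3–7].

Arroyo-Ureña, Bolaños, Díaz-Cruz, Hernández-Tomé and Tavares-Velasco [6] analyzed $gg\to\phi\to\tau\mu$ for the $CP$-even and $CP$-odd Flavons $\phi=H_F,A_F$ of the minimal model (FNSM). For one benchmark they found that:

- the LHC could observe $H_F\to\tau\mu$ at 200–350 GeV with 1–3 ab$^{-1}$;
- $A_F\to\tau\mu$ would need about 10 ab$^{-1}$;
- a 100 TeV collider could reach masses near 10 TeV.

The LFV coupling was treated there as a free parameter. CMS has since searched for a heavy $\tau\mu$ resonance [8].

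The LFV coupling, however, comes from the same operators as the lepton masses. Order-of-magnitude estimates based on this fact are standard [5,9]. The closest work to ours is that of Koivunen and Raidal [10], who estimated the largest $e\mu$ Flavon coupling and rate for a fixed set of charges. Cornella et al. [11] scanned numerically over bounded lepton charges, with the Flavon integrated out. In the opposite direction, Alves et al. [12] studied a pseudoscalar with purely off-diagonal couplings in an effective theory, and anticipated an FN realization without constructing one. Scalars of this kind are known in models with discrete symmetries [13]. We know of no earlier bound on the LFV rate that holds for all FN charges.

In this paper we prove such a bound and show that it is nearly saturated. It rules out the benchmark of Ref. [6] as an FN model with order-one coefficients. We also identify the exception to the bound and use it to obtain an $A_F\to\tau\mu$ signal within reach of the LHC. The bounds on the couplings are exact at tree level. The luminosity estimates are extrapolations of a published search, and we perform no simulation.

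Section II reviews the model. Section III derives the constraints on the LFV couplings and presents the exceptional case. Section IV applies the results to the LHC and to a 100 TeV collider, and Sec. V concludes. The appendices contain the remaining derivations.

## II. The scalar sector of the FNSM

### A. Mass eigenstates

The neutral scalar fields are $\Phi^0=(v+\phi^0)/\sqrt2$ and $S_F=(u+s+ip)/\sqrt2$, with $v=246.22$ GeV. We use the $CP$-conserving potential of Ref. [6], for which

$$\phi^0=c_\alpha h+s_\alpha H_F,\qquad s=-s_\alpha h+c_\alpha H_F,\qquad p=A_F. \tag{1}$$

Here $c_\alpha=\cos\alpha$ and $s_\alpha=\sin\alpha$. The mass of $A_F$ comes from a soft breaking term and is independent of $u$. The couplings of $h$ and $H_F$ to $WW$ and $ZZ$ are $c_\alpha$ and $s_\alpha$ times their standard model (SM) values.

### B. Yukawa sector and LFV interactions

The charged leptons have canonical kinetic terms and the interactions

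$$-\mathcal L_Y=\rho_{ij}\left(\frac{S_F}{\Lambda_F}\right)^{n_{ij}}\bar L_i\Phi\, l_j+{\rm H.c.} \tag{2}$$

A negative exponent stands for $(S_F^*/\Lambda_F)^{|n_{ij}|}$. A $U(1)_F$ symmetry gives $n_{ij}=a_i-b_j$ in terms of the lepton charges. We allow arbitrary integers, which also covers $Z_N$ symmetries and the texture of Ref. [6]. As in that work, each entry contains only its leading operator.

Let $\epsilon=u/(\sqrt2\Lambda_F)<1$, and define

$$Y_{ij}=\rho_{ij}\epsilon^{|n_{ij}|},\qquad Z^S_{ij}=|n_{ij}|Y_{ij},\qquad Z^P_{ij}=n_{ij}Y_{ij}. \tag{3}$$

A tilde denotes the biunitary rotation to the mass basis, where $\tilde Y={\rm diag}(y_e,y_\mu,y_\tau)$ and $y_i=\sqrt2m_i/v$. Expanding Eq. (2) gives $-\mathcal L=\phi\,\bar l_Lg^\phi l_R+{\rm H.c.}$, with $r_s=v/(\sqrt2u)$ and

$$g^{h}=\frac{c_\alpha}{\sqrt2}\tilde Y-s_\alpha r_s\tilde Z^S,\qquad g^{H_F}=\frac{s_\alpha}{\sqrt2}\tilde Y+c_\alpha r_s\tilde Z^S,\qquad g^{A_F}=ir_s\tilde Z^P. \tag{4}$$

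We call a texture *same-sign* if no two of its exponents have opposite signs. In that case $Z^P=\pm Z^S$. The texture of Ref. [6] is of this type.

## III. Constraints on the LFV couplings

The FN mechanism requires coefficients of order one. We make this precise with a number $r\ge1$:

$$\rho_{ij}=0\quad\text{or}\quad 1/r\le|\rho_{ij}|\le r. \tag{5}$$

The phases are arbitrary and cancellations are allowed. We measure LFV by

$$\Omega_X^2=\sum_{i\ne j}|\tilde Z^X_{ij}|^2,\qquad X=S,P.$$

### A. A sum rule

The norm $\|M\|^2=\sum_{ij}|M_{ij}|^2$ is invariant under biunitary rotations. The lepton masses therefore fix

$$y\equiv\|Y\|=\sqrt{y_e^2+y_\mu^2+y_\tau^2}=0.010224=1.0018\,y_\tau .$$

The nine numbers $w_{ij}=|Y_{ij}|^2/y^2$ form a probability distribution. Evaluating $\|Z^S-\nu Y\|^2$ in the two bases gives, for every real $\nu$,

$$\Omega_S^2+\sum_i|\tilde Z^S_{ii}-\nu y_i|^2=y^2\sum_{ij}w_{ij}\left(|n_{ij}|-\nu\right)^2. \tag{6}$$

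Thus LFV is limited by the variance of the exponents. An entry with a large exponent has an exponentially small weight, so large charges cannot make this variance large.

### B. Non-diagonal matrix elements

Define

$$C=\ln\frac1y+\frac12=5.083,\qquad D=\ln r+0.696,\qquad \xi=\frac{yD}{y_\tau C},\qquad T=\frac{\xi}{\sqrt{1-\xi^2}}. \tag{7}$$

**Main bound.** *Assume Eq. (5). For all exponents and all $0<\epsilon<1$,*

$$\Omega_S\le\kappa_0\,y_\tau,\qquad \kappa_0=\frac{y}{y_\tau}\frac{D}{\ln(1/\epsilon)}, \tag{8}$$

*and, provided $\xi<1$ (which holds for $r\le79$),*

$$\Omega_S\le T\,|\tilde Z^S_{\tau\tau}|. \tag{9}$$

*For same-sign textures both inequalities also hold with $S\to P$. For arbitrary signs,*

$$\Omega_P\le\kappa_1\,y_\tau,\qquad \kappa_1=\frac{y}{y_\tau}\frac{C+D}{\ln(1/\epsilon)}. \tag{10}$$

*Proof.* Put $\lambda=\ln(1/\epsilon)$. For each nonzero entry, the logarithm of $|\rho_{ij}|\epsilon^{|n_{ij}|}=y\sqrt{w_{ij}}$ gives

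$$\lambda|n_{ij}|-C=\ln|\rho_{ij}|-\tfrac12\left(1+\ln w_{ij}\right). \tag{11}$$

Appendix A shows that every probability distribution on nine points satisfies

$$\tfrac14\sum w_{ij}(1+\ln w_{ij})^2<0.696^2. \tag{12}$$

Since $\big|\ln|\rho_{ij}|\big|\le\ln r$, the triangle inequality for the $w$-weighted norm yields

$$\sum w_{ij}\left(\lambda|n_{ij}|-C\right)^2\le D^2.$$

Equation (6) with $\nu=C/\lambda$ now implies

$$\lambda^2\Omega_S^2+|\lambda\tilde Z^S_{\tau\tau}-Cy_\tau|^2\le\|\lambda Z^S-CY\|^2\le D^2y^2. \tag{13}$$

Dropping the second term on the left proves Eq. (8).

Next let $t=\lambda|\tilde Z^S_{\tau\tau}|/(Cy_\tau)$. Equation (13) gives

$$\left(\frac{\lambda\Omega_S}{Cy_\tau}\right)^2\le\xi^2-(1-t)^2=T^2t^2-\frac{(t-1+\xi^2)^2}{1-\xi^2}\le T^2t^2,$$

which is Eq. (9).

For same-sign textures, $Z^P=\pm Z^S$. For arbitrary signs, the entries of $Z^P$ and $Z^S$ have equal moduli, so Eq. (13) gives $\Omega_P\le\|Z^P\|=\|Z^S\|\le(C+D)y/\lambda$. $\square$

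The constant $T$ depends only on $r$ and the lepton masses. It is small because $y_\tau$ is small: the diagonal Flavon coupling carries the large logarithm $\ln(1/y_\tau)$, and the off-diagonal ones do not. Table I lists the constants.

**Table I.** Constants of the main bound. The values of $\kappa_0$ and $\kappa_1$ are valid for all $\epsilon\le0.22$.

| $r$ | 1 | 2 | 3 | 5 |
|---|---|---|---|---|
| $T^2$ | 0.019 | 0.081 | 0.143 | 0.26 |
| $\kappa_0$ | 0.46 | 0.92 | 1.19 | 1.53 |
| $\kappa_1$ | 3.82 | 4.28 | 4.55 | 4.89 |

### C. A texture close to the bound

Take $n_{33}=2$, all other exponents equal to 4, and $\epsilon=0.16$. With $s_0=0.3$ and $c_0=\sqrt{0.91}$, let $Y=\sum_l y_l\,e_le_l^T$, where

$$e_\tau=\left(\tfrac{s_0}{\sqrt2},\tfrac{s_0}{\sqrt2},c_0\right),\qquad e_\mu=\left(\tfrac{c_0}{\sqrt2},\tfrac{c_0}{\sqrt2},-s_0\right),\qquad e_e=\tfrac1{\sqrt2}(1,-1,0).$$

This matrix has the observed masses. For $i,j\le2$ its coefficients are $\rho_{ij}\simeq1.12$, $\rho_{i3}=\rho_{3i}=2.96$ and $\rho_{33}=0.365$, so Eq. (5) holds with $r=3$.

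The matrix $Z^S$ differs from $4Y$ only by $-2Y_{33}$ in the 33 entry, where $Y_{33}=9.342\times10^{-3}$. Hence

$$\tilde Z^S_{\mu\tau}=\tilde Z^S_{\tau\mu}=2Y_{33}s_0c_0=5.35\times10^{-3},\qquad \tilde Z^S_{\tau\tau}=4y_\tau-2Y_{33}c_0^2=2.38\times10^{-2}.$$

All the LFV is in the $\tau\mu$ channel, and $\Omega_S^2/|\tilde Z^S_{\tau\tau}|^2=0.10$. The optimal constant for $r=3$ therefore lies between $0.10$ and $0.143$.

### D. Exponents of opposite sign

The size of a Yukawa entry depends on $|n_{ij}|$, whereas its coupling to $A_F$ depends on $n_{ij}$. Two entries with exponents $+n$ and $-n$ are thus naturally of the same size and have opposite pseudoscalar couplings. Charges of both signs already occur in the scans of Ref. [11]. Here we use them to violate the analogue of Eq. (9) for $A_F$.

Take $\epsilon=0.22$ and the $U(1)_F$ charges $a=(11,-3,3)$, $b=(19,-8,0)$. Then

$$n=\begin{pmatrix}-8&19&11\\-22&5&-3\\-16&11&3\end{pmatrix}. \tag{14}$$

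Entries with $|n_{ij}|\ge11$ are of order $10^{-4}y_\mu$ or smaller, and we neglect them. The electron then decouples.

In the 2–3 block, write the $\tau$ and $\mu$ eigenvectors of each chirality as $(\sin\theta,\cos\theta)$ and $(\cos\theta,-\sin\theta)$. The condition $Y_{32}=0$ becomes $\tan\theta_R=(m_\mu/m_\tau)\tan\theta_L$, and $\tan\theta_L\simeq\rho_{23}/\rho_{33}$. Rotating $Z^P={\rm diag}(a)\,Y-Y\,{\rm diag}(b)$ gives

$$\begin{aligned}
\tilde Z^P_{\mu\tau}&=-3y_\tau\sin2\theta_L+4y_\mu\sin2\theta_R, &\quad \tilde Z^P_{\tau\tau}&=y_\tau(3\cos2\theta_L+8\sin^2\theta_R),\\
\tilde Z^P_{\tau\mu}&=-3y_\mu\sin2\theta_L+4y_\tau\sin2\theta_R, &\quad \tilde Z^P_{\mu\mu}&=y_\mu(8\cos^2\theta_R-3\cos2\theta_L).
\end{aligned} \tag{15}$$

For $m_\mu\to0$, the ratio of the $\tau\mu$ and $\tau\tau$ widths is $\tan^22\theta_L$. This exceeds one throughout $0.42<|\rho_{23}/\rho_{33}|<2.4$, so LFV dominance needs no tuning.

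As our benchmark we choose $\theta_L=\pi/4$. The observed masses are then reproduced by

$$(\rho_{11},\rho_{22},\rho_{23},\rho_{33})=(0.53,\;1.66,\;0.674,\;0.679),$$

and the couplings are

$$(\tilde Z^P_{\mu\tau},\tilde Z^P_{\tau\mu},\tilde Z^P_{\tau\tau},\tilde Z^P_{\mu\mu})=(-2.972,\;0.296,\;0.028,\;0.474)\,y_\tau. \tag{16}$$

This gives $\Omega_P^2=8.92\,y_\tau^2$ out of a total $\|Z^P\|^2=9.15\,y_\tau^2$.

In the same block, $Z^S$ differs from $3Y$ only in the 22 entry, so $\Omega_S=\sqrt2\,Y_{22}=0.12\,y_\tau$. The large LFV coupling of $A_F$ therefore induces almost no $h\to\tau\mu$ decay.

## IV. Search for LFV Flavon decays at hadron colliders

### A. Flavon decays

Neglecting lepton masses in the phase space, the widths are [14]

$$\Gamma(\phi\to\tau\tau)=\frac{m_\phi}{8\pi}|g^\phi_{\tau\tau}|^2,\qquad \Gamma(\phi\to{\rm LFV})=\frac{m_\phi}{8\pi}\sum_{i\ne j}|g^\phi_{ij}|^2. \tag{17}$$

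Here LFV includes $\tau\mu$, $\tau e$ and $\mu e$ with both charge combinations. Equations (8) and (10) imply

$$\Gamma(\phi\to{\rm LFV})\le\frac{m_\phi}{8\pi}\frac{\kappa^2m_\tau^2}{u^2}, \tag{18}$$

where $\kappa=\kappa_0$ for $H_F$ and for a same-sign $A_F$, and $\kappa=\kappa_1$ for an arbitrary $A_F$.

Equation (9) gives a relation among observables. Combining it with Eq. (4),

$$|c_\alpha|r_s\Omega_S\le T\left|g^{H_F}_{\tau\tau}-s_\alpha\frac{m_\tau}{v}\right|\le T\left(|g^{H_F}_{\tau\tau}|+|s_\alpha|\frac{m_\tau}{v}\right). \tag{19}$$

The last term is fixed by the $ZZ$ width [15],

$$\Gamma(H_F\to ZZ)=\frac{s_\alpha^2m_{H_F}^3P_Z}{32\pi v^2},\qquad P_Z=\sqrt{1-z}\left(1-z+\tfrac34z^2\right),\qquad z=\frac{4m_Z^2}{m_{H_F}^2}.$$

Let $\sigma_X$ be the production cross section times the branching ratio into $X$. For a narrow $H_F$ above the $ZZ$ threshold, Eq. (19) becomes

$$\boxed{\ \sqrt{\sigma_{\rm LFV}}\le T\left(\sqrt{\sigma_{\tau\tau}}+\sqrt{k\,\sigma_{ZZ}}\right),\qquad k=\frac{4m_\tau^2}{m_{H_F}^2P_Z}\ } \tag{20}$$

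This holds for any charges and any $\epsilon$, $u$ and $\alpha$. It is also independent of the quark sector, the production mode, the collider energy and any additional decay channels. A same-sign $A_F$ obeys it without the $ZZ$ term.

The same argument applies to $h$. With $\chi_\tau=vg^h_{\tau\tau}/m_\tau$,

$$\Gamma(h\to{\rm LFV})\le T^2|\chi_\tau-c_\alpha|^2\,\Gamma_{\rm SM}(h\to\tau\tau).$$

For example, $r=3$, $|\chi_\tau-c_\alpha|\le0.2$ and an SM-like total width give $BR(h\to\tau\mu)\le3.6\times10^{-4}$. The direct limit is $1.5\times10^{-3}$ [16].

### B. Analysis at the LHC

#### 1. The $CP$-even Flavon and same-sign textures

We use the following 95% C.L. limits for gluon fusion at 13 TeV:

- ATLAS finds $\sigma_{\tau\tau}<240$ fb at 200 GeV and $\sigma_{\tau\tau}<1.8$ fb at 1 TeV [17].
- The weakest ATLAS limit on $\sigma_{ZZ}$ over its search range is 215 fb [18].
- The CMS limits on $\sigma_{\tau\mu}$ run from 51.9 fb to 1.6 fb over the range 200–900 GeV [8].

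We have $k=1.1\times10^{-3}$ at 200 GeV and $k=1.3\times10^{-5}$ at 1 TeV. Inserting the ATLAS limits in Eq. (20) gives Table II. The $ZZ$ input matters little: raising it to 1 pb would increase the 200 GeV entries by 7%. Newer $\tau\tau$ limits [19] can be inserted in the same way.

**Table II.** Upper limits on $\sigma_{\rm LFV}$, in fb, implied by the $\tau\tau$ and $ZZ$ limits.

| $r$ | 1 | 2 | 3 | 5 |
|---|---|---|---|---|
| $m_\phi=200$ GeV | 4.9 | 21 | 37 | 66 |
| $m_\phi=1$ TeV | 0.04 | 0.16 | 0.28 | 0.51 |

At 200 GeV these limits are stronger than the direct one for $r<4$.

We can now test the benchmark of Ref. [6], which has $\tilde Z_{\mu\tau}=\tilde Z_{\tau\mu}=0.1$ and $\tilde Z_{\tau\tau}=0.01$. Equation (9) requires $T^2\ge200$, and hence $r>78$, whatever the charges and $\epsilon$.

For $r=3$ and $\epsilon\le0.22$, Eq. (8) gives $\Omega_S\le0.0122$, compared with $0.141$ at that benchmark. The LFV width is then smaller by a factor above 130, while the total width, dominated by $WW$ and $ZZ$, barely changes. With the other parameters and the cuts held fixed, the $6.5\sigma$ reported for 200 GeV and 3 ab$^{-1}$ falls to about $0.05\sigma$ or less.

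#### 2. The $CP$-odd Flavon with opposite-sign exponents

We complete the model of Sec. III D with family-universal quark exponents $n^u_{ij}=1$ and $n^d_{ij}=3$. The top and bottom masses follow from nearly equal coefficients $\rho^u_{ij}\simeq1.4$ and $\rho^d_{ij}\simeq0.5$. This choice produces no tree-level flavor-changing quark couplings, but it leaves the hierarchy among quark families unexplained. A direct top coupling was also used to enhance Flavon production in Ref. [10].

Take $m_{A_F}=200$ GeV and a heavier $H_F$. For an SM-like Higgs boson of that mass we use [20]

$$\sigma_{\rm SM}(gg\to H)\simeq18\ {\rm pb}\ \text{ at 13 TeV},\qquad \Gamma_{b\bar b}:\Gamma_{c\bar c}:\Gamma_{gg}:\Gamma_{\tau\tau}\simeq8.3:0.4:3.2:1 .$$

The loop functions of Appendix B give

$$\frac{\sigma(gg\to A_F)}{\sigma_{\rm SM}}\simeq\frac{v^2}{u^2}\frac{|F^P_t+3F^P_b|^2}{|F^S_t+F^S_b|^2}\simeq2.3\,\frac{v^2}{u^2},$$

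where we take the QCD corrections to cancel in the ratio. The same factor rescales $\Gamma_{gg}$. Every partial width scales as $v^2/u^2$, so

$$BR(A_F\to\tau\mu)\simeq\frac{8.92}{9.15+9(8.3)+0.4+2.3(3.2)}\simeq0.097,$$

and

$$\sigma(gg\to A_F\to\tau\mu)\simeq240\ {\rm fb}\left(\frac{1\ {\rm TeV}}{u}\right)^2. \tag{21}$$

The CMS limit already requires $u\gtrsim2.2$ TeV.

To estimate the future reach, we start from the expected CMS limit of 57.4 fb with 35.9 fb$^{-1}$ [8]. We assume that the sensitivity improves as $\sqrt{\mathcal L}$, systematic errors included, and we neglect the effect of $\tau$ polarization on the acceptance. The rate needed for $5\sigma$ is then

$$\sigma_{5\sigma}\simeq\frac{5}{1.96}\,(57.4\ {\rm fb})\sqrt{\frac{35.9\ {\rm fb}^{-1}}{\mathcal L}}. \tag{22}$$

For $u=2.5$ TeV the signal is 39 fb, and discovery takes about 0.5 ab$^{-1}$. With 3 ab$^{-1}$, the discovery reach is $u\simeq3.9$ TeV and the exclusion reach is $u\simeq6.2$ TeV. For comparison, the model of Ref. [6] needed about 10 ab$^{-1}$ for evidence of $A_F\to\tau\mu$ at $u=1.5$ TeV.

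The accompanying leptonic signals are small. At $u=2.5$ TeV, Eq. (16) gives $\sigma_{\mu\mu}\simeq1$ fb and a negligible $\sigma_{\tau\tau}$. The relevant couplings are $|g_{\mu\tau}|=2.1\times10^{-3}$, $|g_{\mu\mu}|=3.4\times10^{-4}$ and $|g_{tt}|=0.1\,m_t/v$. Order-of-magnitude estimates of Flavon exchange with the formulas of Refs. [10,14] give $BR(\tau\to\mu\gamma)\sim10^{-11}$ and $BR(\tau\to3\mu)\lesssim10^{-12}$. Both are far below the limits, which are of order $10^{-8}$ [21].

### C. Analysis at a future 100 TeV $pp$ collider

For a narrow Flavon produced through SM quark loops, Appendix B derives the leading-order bound

$$\sigma(gg\to\phi\to{\rm LFV})\le\frac{\pi\,p_g^2\,s\,b_g\,\kappa^2m_\tau^2}{64\,m_\phi^4u^2}. \tag{23}$$

Here $\sqrt s$ is the collider energy, $p_g\simeq1/2$ is the gluon momentum fraction, and $b_g$ is an upper bound on $BR(\phi\to gg)$. Equation (23) holds for any quark charges and any $\alpha$. Table III shows the resulting event numbers.

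**Table III.** Upper bounds on the number of LFV events before cuts, for $\sqrt s=100$ TeV, 20 ab$^{-1}$, $r=3$, $\epsilon\le0.22$ and $u\ge1.5$ TeV.

| $m_\phi$ | $b_g$ | $H_F$ or same-sign $A_F$ | any $A_F$ |
|---|---|---|---|
| 4 TeV | $2.5\times10^{-4}$ | 2 | 28 |
| 10 TeV | $9.3\times10^{-5}$ | 0.02 | 0.3 |

Under these conditions a 10 TeV Flavon cannot be observed in $gg\to\phi\to\tau\mu$, even with no background.

## V. Conclusions

We have replaced benchmark estimates of LFV Flavon decays by bounds valid for all charge assignments of the FNSM. The lepton masses and the size of the Yukawa coefficients alone limit the ratio of the LFV and $\tau\tau$ widths of the unmixed $CP$-even Flavon. For $r=3$ our constant is within a factor of 1.5 of the optimal one.

In the presence of mixing, the result takes the form of Eq. (20), which involves only measurable rates. At 200 GeV it constrains $H_F\to\tau\mu$ more strongly than the direct search. The projections of Ref. [6] for $H_F$ at the LHC rely on a benchmark that cannot be realized with order-one coefficients, and at their value of $u$ a 10 TeV Flavon is out of reach of the 100 TeV collider in this channel.

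The $CP$-odd Flavon has better prospects. With opposite-sign exponents its leptonic decays can be almost entirely flavor violating, and we estimate that the LHC can discover it for singlet VEVs up to about 4 TeV. Within the FNSM with order-one coefficients, a $\tau\mu$ resonance that violates Eq. (20) must be $CP$-odd and must come from exponents of both signs.

## Appendix A: Proof of Eq. (12)

The argument is similar to the maximization of the variance of $\ln w$ by Reeb and Wolf [22]. Let $f(w)=w(1+\ln w)^2$, with $f(0)=0$. Then

$$f'(w)=(2+\ln w)^2-1,\qquad f''(w)=\frac{2(2+\ln w)}{w}.$$

The continuous function $\sum_{k=1}^9f(w_k)$ attains its maximum on the probability simplex. Since $f'(0^+)=+\infty$, every $w_k$ is positive there.

Stationarity makes all the $f'(w_k)$ equal. Each $w_k$ is therefore $e^{-2+\gamma}$ or $e^{-2-\gamma}$, for a common $\gamma\ge0$. The case $\gamma=0$ is excluded because $9e^{-2}\ne1$.

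At the larger value $f''>0$. If two weights took that value, moving weight from one to the other would increase the sum. At most one weight therefore takes the larger value, which leaves two cases.

1. All weights equal $1/9$. The sum is $(1-\ln9)^2=1.433$.
2. One weight is larger than the other eight. Normalization gives $e^\gamma+8e^{-\gamma}=e^2$, so $e^\gamma=\tfrac12\big(e^2\pm\sqrt{e^4-32}\big)$ and $\gamma=1.80359$ or $0.27586$. The sum is $(1+\gamma)^2-4\gamma e^{\gamma-2}$, which equals $1.9323$ or $1.431$, respectively.

The maximum is $1.9323$, which is below $4(0.696)^2=1.9377$.

## Appendix B: Gluon fusion

Write the diagonal quark couplings as $(m_q/v)\,\phi\,\bar q(\chi^S_q+i\gamma_5\chi^P_q)q$, and let $x_q=4m_q^2/m_\phi^2$ and $\beta_q=\sqrt{1-x_q}$. At leading order [15],

$$\Gamma_{gg}=\frac{\alpha_s^2m_\phi^3}{128\pi^3v^2}\sum_{X=S,P}\Big|\sum_q\chi_q^XF_q^X\Big|^2,\qquad \Gamma_{q\bar q}=\frac{3m_\phi m_q^2}{8\pi v^2}\left[(\chi^S_q)^2\beta_q^3+(\chi_q^P)^2\beta_q\right],$$

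with

$$F^S_q=2x_q\left[1+(1-x_q)f_q\right],\qquad F^P_q=2x_qf_q.$$

For $x_q\ge1$, $f_q=\arcsin^2(x_q^{-1/2})$. For $x_q<1$, $f_q=-\tfrac14(\ell_q-i\pi)^2$, where $\ell_q=\ln[(1+\beta_q)/(1-\beta_q)]$.

For $m_\phi=200$ GeV, $m_t=172.5$ GeV and $m_b=4.75$ GeV, the values used in Sec. IV B are

$$F^S_t=1.455,\qquad F^P_t=2.276,\qquad F^S_b=-0.047+0.053i,\qquad F^P_b=-0.052+0.053i.$$

Now let $m_\phi\ge2$ TeV. Every quark then satisfies $(1-x_q)(\ell_q^2-\pi^2)\ge2$, which implies

$$|F_q^S|\le|F_q^P|=\tfrac12x_q(\ell_q^2+\pi^2).$$

Applying the Cauchy-Schwarz inequality to the sum over quarks gives, for arbitrary $\chi_q^X$,

$$BR(\phi\to gg)\le\frac{\Gamma_{gg}}{\sum_q\Gamma_{q\bar q}}\le b_g\equiv\frac{\alpha_s^2}{48\pi^2}\sum_q\frac{x_q(\ell_q^2+\pi^2)^2}{\beta_q^3}. \tag{B1}$$

Table III uses $\alpha_s=0.08$.

Let $G(x)=xg(x)$, where $g$ is the gluon density, and let $x_0=m_\phi^2/s$. The narrow-width rate is

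$$\sigma_{\rm LFV}=\frac{\pi^2}{8m_\phi^3}\,BR(\phi\to gg)\,\Gamma(\phi\to{\rm LFV})\int_{x_0}^1\frac{dx}{x}\,G(x)\,G(x_0/x). \tag{B2}$$

We assume that $G$ is nonincreasing, as it is for fitted gluon densities at TeV scales. Then $xG(x)\le\int_0^1G=p_g$, so $G(x_0/x)\le p_gx/x_0$. The integral in Eq. (B2) is therefore at most $p_g^2/x_0$. Combining this with Eqs. (18) and (B1) gives Eq. (23).
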